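\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\DR}{\overline{\rm DR}}
\newcommand{\MS}{\overline{\rm MS}}

\title{SUSY--QCD CORRECTIONS TO THE $\rho$ PARAMETER\\ AT THREE LOOPS AND BEYOND}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The SUSY--QCD corrections to the $\rho$ parameter are extended beyond two loops
in two ways. For arbitrary squark masses and mixing angles, the gluonic
corrections of order $G_F\alpha_s^{n+1}n_f^n$, with $n_f$ the number of light
quarks, are obtained for all $n$ from a generating function in closed form, and
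the three--loop term is given in terms of trilogarithms. For unbroken
supersymmetry, the complete three--loop ${\cal O}(G_F\alpha_s^2)$ correction is
derived for arbitrary masses of the doublet, including all gluino, non--abelian
and singlet diagrams.
\end{abstract}

\section{Introduction/Motivations}

If the superpartners are too heavy to be produced, they can still leave a trace
in the $W$ mass and in the $Z$--pole observables. For top and bottom squarks
this happens mainly through the $\rho$ parameter \cite{veltman,oneloop}. The
${\cal O}(\alpha_s)$ correction to this effect was calculated in
Ref.~\cite{twoloop} and is the central result of the lecture \cite{lecture}. Its
gluonic part raises the one--loop value by 10 to 15\%, and its gluino part
decouples for heavy gluinos.

In the Standard Model (SM), the QCD corrections to the top quark contribution
are known at three \cite{sm3} and four loops \cite{sm4}; see Ref.~\cite{recent}
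for recent work. Chains of light--quark loops have been studied to all orders
\cite{SV,GS}. In the minimal supersymmetric model (MSSM), two--loop Yukawa terms
have been added and the $W$ mass prediction has been refined \cite{mssm}. To my
knowledge, however, the strong corrections to the superpartner contribution have
remained at the two--loop level of Ref.~\cite{twoloop}.

In section 2, I fix the notation. In section 3, I treat an arbitrary squark
spectrum and obtain the leading power of $n_f$ at every loop order,
eq.~(\ref{borel}), and explicitly at three loops, eq.~(\ref{F2}). The known
two--loop function is the first member of this series. In section 4, I derive
the complete three--loop correction in the supersymmetric limit,
eqs.~(\ref{full}) and (\ref{rhohat}).

\section{Physical Set--Up}

\subsection{Notation}

I work in Euclidean space, to first order in $G_F$, with
$\int_p=\int d^dp/(2\pi)^d$ and $d=4-2\epsilon$. The coupling is
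$a=g^2/16\pi^2=\alpha_s/4\pi$, the renormalisation scale is $\mu$, and the
colour factors are $N_c=C_A=3$, $C_F=4/3$. For two squared masses $x,y$, let
\begin{equation}
\Sigma=x+y,\qquad \Delta=x-y,\qquad r=\frac{xy}{\Delta^2},\qquad
\ell=\log\frac xy,\qquad F_0=\Sigma-2r\Delta\ell .
\end{equation}
With $t=k^2$, the one--loop two--point function is
\begin{equation}
B_{xy}(t)=16\pi^2\int_p\frac1{(p^2+x)\,((p+k)^2+y)} .
\end{equation}
For equal masses, $B_{xx}=1/\epsilon+2-\log(x/\mu^2)-\lambda_x$, where
\begin{equation}
\beta_x=\sqrt{1+4x/t},\qquad \lambda_x=\beta_x\log\frac{\beta_x+1}{\beta_x-1}.
\end{equation}
Two ratios of $\Gamma$ functions will be needed,
\begin{equation}
G=\frac{\Gamma(1+u)^2}{\Gamma(1+2u)},\qquad
R=\frac{\Gamma(1+u)\Gamma(1-2u)}{\Gamma(1-u)} .
\end{equation}
At small $u$ one has $\pi uG/\sin\pi u=1+{\cal O}(u^3)$ and
$R=1+\pi^2u^2/3+{\cal O}(u^3)$.

\subsection{The $\rho$ parameter from the vacuum energy}

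The $W/Z$ self--energies at zero momentum are the terms of the vacuum energy
quadratic in a constant gauge field. Gluon couplings are diagonal in the squark
mass basis. For a squark loop with gluons attached, these terms are therefore
sums over pairs of mass eigenstates, with the same weights as at one loop, and
the mixing angles are not renormalised. With $\xi^q_1=\cos^2\theta_{\tilde q}$
and $\xi^q_2=\sin^2\theta_{\tilde q}$,
\begin{equation}
\Delta\rho^{\tilde q}=\frac{3G_F}{8\sqrt2\pi^2}\Big[\sum_{i,j}\xi^t_i\xi^b_j
F(m^2_{\tilde t_i},m^2_{\tilde b_j})
-\sum_{q=t,b}\xi^q_1\xi^q_2F(m^2_{\tilde q_1},m^2_{\tilde q_2})\Big].
\label{rho}
\end{equation}
Here $F=F_0+(2\alpha_s/3\pi)F_1+\dots$, with $F_1$ the function of
Refs.~\cite{twoloop,lecture}, and the masses are pole masses.

To find $F$ it is enough to take two scalars with ${\bf M}^2={\rm diag}(x,y)$ in
the constant field $A_\mu\sigma_1$. Their propagator is
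\begin{equation}
S_p=\big[p^2+A^2+2\,p\!\cdot\!A\,\sigma_1+{\bf M}^2\big]^{-1},
\label{S}
\end{equation}
and the ${\cal O}(A^2)$ vacuum energy is $N_cA^2F/32\pi^2$. The one--loop energy
$N_c\int_p\tr\log S_p^{-1}$ gives $F=F_0$ in this normalisation.

\section{Gluonic corrections for arbitrary squark masses}

\subsection{The distribution in the gluon momentum}

As is usual for chains of vacuum polarisations \cite{SV,GS,neubert}, I leave the
integration over the gluon momentum $k$ to the end. Let the gluon propagator be
multiplied by a function $Z(t)$. An ultraviolet cutoff can be included in $Z$
without spoiling gauge invariance, and will be removed below. The squark loop is
transverse in $k$, so only its trace enters. With $q=p+k$, the vacuum energy is
\begin{equation}
E=g^2C_FN_c\int_k\frac{Z(t)}{t}\int_p\Big[d\,\tr S_p-\tfrac12T\Big],\qquad
T=\tr\big[V_\mu S_pV_\mu S_q\big],
\label{E2}
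\end{equation}
where $V=p+q+2A\sigma_1$. Using $(p+q)^2=2p^2+2q^2-t$ and eq.~(\ref{S}) to cancel
propagators,
\begin{equation}
T=2\,\tr(S_p+S_q)-t\,\tr S_pS_q-2\,\tr{\bf M}^2\{S_p,S_q\}
+4A^2\,\tr(\sigma_1S_p\sigma_1S_q-S_pS_q).
\label{T}
\end{equation}

Consider the coefficient of $A^2/16\pi^2$ in the $p$ integral of eq.~(\ref{E2}).
The term $(d-2)\,\tr S_p$ is a mass derivative of the one--loop energy and gives
$(\partial_x+\partial_y)F_0$. The other terms converge and can be evaluated at
$d=4$. With $g_x=1/(p^2+x)$ one has $S_{12}=-2p\!\cdot\!A\,g_xg_y$ and, after
averaging over the direction of $A$,
\begin{equation}
S_{11}=g_x+A^2\Big[\frac y\Delta\,g_x^2+\frac y{\Delta^2}(g_x-g_y)\Big].
\end{equation}
Put $b_x=B_{xx}-B_{xy}$, and note that $(t+4x)\,\partial_xB_{xx}=-2\lambda_x$.
The products of diagonal elements, the products of off--diagonal elements and
the last term of eq.~(\ref{T}) give, in this order,
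\begin{equation}
\Big[\frac{y\lambda_x}{\Delta}+\frac{y(t+4x)}{\Delta^2}\,b_x\Big]
-\frac{(t+2\Sigma)(t+2x)}{2\Delta^2}\,b_x+2b_x\;+\;(x\leftrightarrow y).
\end{equation}

The pole mass squared exceeds the bare one by
\begin{equation}
\delta x=g^2C_F\int_k\frac{Z(t)}t\big[2+(t+4x)\,\omega\big],\qquad
\omega=\frac2{t(1+\beta_x)},
\label{dm}
\end{equation}
where $\omega$ is the angular average of $1/(t+2p\!\cdot\!k)$ at $p^2=-x$. When
the one--loop energy is written in terms of pole masses, the constant 2 cancels
the term $(\partial_x+\partial_y)F_0$. What remains is
\begin{gather}
F=F_0+\frac{C_F\alpha_s}{2\pi}\int_0^\infty dt\,Z(t)\,w(t),\label{master}\\
w(t)=\frac{y\lambda_x}\Delta-\Big[\frac{t(t+4x)}{2\Delta^2}+\frac{2y}\Delta\Big]b_x
-\frac{\beta_x^2}{1+\beta_x}\,\partial_xF_0\;+\;(x\leftrightarrow y).\label{w}
\end{gather}

At small $t$, $w={\cal O}(t^{-1/2})$. At large $t$, with $l_x=\log(t/x)$,
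\begin{equation}
B_{xy}-B_{00}=-\frac{xl_x+yl_y+\Sigma}{t}
+\frac{2xy(l_x+l_y)-x^2-y^2}{2t^2}+\dots
\end{equation}
Together with $(\partial_x+\partial_y)F_0=4-2\Sigma\ell/\Delta$, this shows that
the terms of order $t$ and $t^0$ cancel in $w$. A term of order $1/t$ would
produce a pole at $u=0$ in the transform computed below, and there is none. Thus
$w={\cal O}(t^{-2}\log t)$ and the cutoff can be removed.

If $Z$ contains a top, squark or gluino loop, eq.~(\ref{master}) gives the
corresponding three--loop diagrams as a single integral of elementary functions.
For $n_f$ massless quarks and the $\MS$ coupling,
\begin{equation}
Z(t)=\sum_{n\ge0}\Big[\frac{n_f\alpha_s}{6\pi}
\Big(\log\frac t{\mu^2}-\frac53\Big)\Big]^n .
\end{equation}
These chains are the only corrections of order $\alpha_s^{n+1}$ to the squark
loop that contain $n\ge1$ closed light--quark loops. Their contribution is
\begin{equation}
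F=F_0+\frac{2\alpha_s}{3\pi}\sum_{n\ge0}\Big(\frac{n_f\alpha_s}{6\pi}\Big)^nF_{n+1},
\qquad
F_{n+1}=(-\partial_u)^n\big[(e^{5/3}\mu^2)^u\cF(u)\big]_{u=0},
\label{series}
\end{equation}
where $\cF(u)=\int_0^\infty dt\,t^{-u}w(t)$ converges for $-1<{\rm Re}\,u<1/2$.

\subsection{The result to all orders}

The transform can be taken term by term, by splitting each integral at a fixed
$t$ and continuing both parts in $u$. Pure powers of $t$ then give zero. From
$\beta_x^2/(1+\beta_x)=t(\beta_x^3-\beta_x^2)/4x$ one gets an Euler integral,
\begin{equation}
\int dt\,t^{-u}\frac{\beta_x^2}{1+\beta_x}=\frac{3R\,x^{1-u}}{u(1-u)(2-u)} .
\label{Mct}
\end{equation}
The dispersion relation for $B_{xy}$ gives
$\int dt\,t^{n-u}B_{xy}=(-1)^n\pi J_{n-1-u}/\sin\pi u$, with
\begin{equation}
J_c=\int_{(\sqrt x+\sqrt y)^2}^\infty ds\,s^c\sqrt{s^2-2\Sigma s+\Delta^2}
=-\frac1{c+2}\int_0^1dz\,\hat s^{\,c+2},\qquad \hat s=\frac xz+\frac y{1-z}.
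\end{equation}
The second form holds because the square root divided by $s$ is the length of
the $z$ interval on which $\hat s<s$.

Define $P_x=u\int_0^1\hat s^{-u}dz/z$ and $P_y=u\int_0^1\hat s^{-u}dz/(1-z)$.
Then
\begin{gather}
J_{-1-u}=-\frac{xP_x+yP_y}{u(1-u)},\qquad
J_{-u}=\frac{u\Sigma(xP_x+yP_y)-2(1-u)xy(P_x+P_y)}{u(1-u)(2-u)},\nonumber\\
(3-u)J_{1-u}=(3-2u)\Sigma J_{-u}+u\Delta^2J_{-1-u}.\label{J}
\end{gather}
The first relation is immediate. The other two follow by integrating the total
derivatives of $(\Sigma z-x)\hat s^{1-u}$ and of
$s^{-u}(s^2-2\Sigma s+\Delta^2)^{3/2}$, respectively.

In the same way, the total derivative of $\hat s^{-u}$ yields
$\partial_yP_x=\partial_xP_y=u(P_x-P_y)/\Delta$. Write
$P_{x,y}=G\,(xy)^{-u/2}(\cP\mp\cQ)$, where $\cP$ and $\cQ$ depend on the masses
only through $\ell$. They obey
\begin{equation}
\cP'=-\frac u2\cQ,\qquad \cQ'=\frac u2\cP-u\coth\frac\ell2\;\cQ,\qquad
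\cP(0)=1,\quad\cQ(0)=0,
\label{ode}
\end{equation}
and therefore
\begin{equation}
\cP={}_2F_1\Big(u,u;u+\frac12;-\sinh^2\frac\ell4\Big),\qquad
\cQ=-\frac2u\,\frac{d\cP}{d\ell}.
\end{equation}

In eq.~(\ref{w}), $B_{xy}$ has the coefficient $(t^2+2\Sigma t)/\Delta^2-2$.
Since $\lambda_x+B_{xx}$ does not depend on $t$, $B_{xx}$ has the coefficient
$-3y/\Delta-t(t+4x)/2\Delta^2$. By eq.~(\ref{J}) and its equal--mass case, the
transforms of these two terms are $\pi/\sin\pi u$ times
\begin{equation}
-\frac{3\,[\Sigma J_{-u}+(2-u)\Delta^2J_{-1-u}]}{(3-u)\Delta^2}
\quad\mbox{and}\quad
\frac{6Gx^{1-u}}{u(1-u)}\Big[\frac y\Delta-\frac{2(1-2u)x^2}{(2-u)(3-u)\Delta^2}\Big].
\end{equation}
Adding the $B_{yy}$ term and the counterterms (\ref{Mct}), one obtains
\begin{equation}
\boxed{\;\cF(u)=\frac{3\,(xy)^{-u/2}}{u(1-u)(2-u)}
\left[\frac{\pi G\,N}{(3-u)\sin\pi u}-R\,(F_0c_u-D_0s_u)\right]\;}
\label{borel}
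\end{equation}
where $c_u=\cosh(u\ell/2)$, $s_u=\sinh(u\ell/2)$ and
\begin{align}
D_0&=(x\partial_x-y\partial_y)F_0=(1-4r)\Delta+2r\Sigma\ell,\\
N&=(1-u)(4-u)(\Sigma\cP-\Delta\cQ)-4(1-2u)(\Sigma c_u-\Delta s_u)\nonumber\\
&\quad+4r\big[(1-2u)\Sigma(\cP-c_u)+u\Delta\cQ-(3+u+u^2)\Delta s_u\big].
\end{align}
Eqs.~(\ref{rho}), (\ref{series}) and (\ref{borel}) give the leading power of
$n_f$ at every order, for any masses and mixing angles.

\subsection{The three--loop term}

Iterating eq.~(\ref{ode}) gives, up to ${\cal O}(u^4)$,
\begin{equation}
\cP=1-\frac{u^2\ell^2}8+\frac{u^3\Phi}4,\qquad
\cQ=\frac{u\ell}2-\frac{u^2\Lambda}2+u^3\Big(\frac\Omega2-\frac{\ell^3}{48}\Big).
\end{equation}
The three new functions vanish at $\ell=0$ and satisfy
$\Lambda'=\ell\coth(\ell/2)$, $\Phi'=\Lambda$ and $\Omega'=\Lambda\coth(\ell/2)$.
They are
\begin{align}
\Lambda&=\Li_2(1-y/x)-\Li_2(1-x/y)=-2\,\Li_2(1-x/y)-\ell^2/2,\nonumber\\
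\Phi&=-4\big[\Li_3(1-y/x)+\Li_3(1-x/y)\big]-\ell\Lambda,\\
\Omega&=2\big[\Li_3(1-y/x)-\Li_3(1-x/y)\big]-\ell^3/6.\nonumber
\end{align}
It follows that $N=3F_0u+N_2u^2+N_3u^3+\dots$, with
\begin{align}
N_2&=\Sigma-\tfrac32\Delta\ell-(1+r)\Sigma\ell^2+2\Delta\Lambda,\nonumber\\
N_3&=(1+r)\Sigma\Phi-2\Delta\Omega-(\tfrac52+2r)\Delta\Lambda
+(\tfrac16-\tfrac r4)\Delta\ell^3+(\tfrac{13}8+2r)\Sigma\ell^2
-(\tfrac12+2r)\Delta\ell .
\end{align}
The pole of eq.~(\ref{borel}) at $u=0$ cancels, as announced. The constant term is
\begin{equation}
F_1=\Sigma-4r\Delta\ell+(r-\tfrac12)\Sigma\ell^2+\Delta\Lambda ,
\end{equation}
which agrees for all $x,y$ with the two--loop function of
Refs.~\cite{twoloop,lecture}. The next term gives the three--loop function,
\begin{equation}
\boxed{\begin{aligned}
F_2={}&\Big(\log\frac{\sqrt{xy}}{\mu^2}-\frac{19}6\Big)F_1+\frac{\pi^2}2F_0-\frac\Sigma3
+\Big(\frac12+\frac{4r}3\Big)\Delta\ell-\Big(\frac{11}{24}+\frac{5r}6\Big)\Sigma\ell^2\\
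&-\Big(\frac1{12}+\frac r4\Big)\Delta\ell^3+\Big(\frac{11}{12}+r\Big)\Delta\Lambda
-\frac{1+r}2\,\Sigma\Phi+\Delta\Omega .
\end{aligned}}
\label{F2}
\end{equation}
It is symmetric in $x$ and $y$. For large and for small splitting it becomes
\begin{align}
F_2(x,0)&=x\Big[\Big(1+\frac{\pi^2}3\Big)\log\frac x{\mu^2}
-\frac72-\frac{\pi^2}4+4\zeta_3\Big],\\
F_2(x,y\to x)&=\frac{\Delta^2}x\Big[\frac32\log\frac x{\mu^2}-\frac78+\frac{\pi^2}6\Big].
\end{align}
In the same limits, $F_1=x(1+\pi^2/3)$ and $F_1=3\Delta^2/2x$.

The two--loop calculation leaves the scale of $\alpha_s$ undetermined. The BLM
prescription \cite{BLM} fixes it by $F_2=0$, which gives $\mu=0.87\sqrt x$ for
large splitting and $\mu=1.29\sqrt x$ for small splitting. This is very
different from the top quark contribution, whose scale is $0.154\,m_t$ \cite{SV}.

The growth of the series (\ref{series}) is governed by the pole nearest to the
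origin,
\begin{equation}
\cF(u)\simeq-\frac4{1-2u}\,(\sqrt x\,\partial_x+\sqrt y\,\partial_y)F_0 ,
\end{equation}
which corresponds to a common shift of the two pole masses. For heavy squarks
with small splitting, $F_0\simeq\frac43(\sqrt x-\sqrt y)^2$ is insensitive to
this shift. Indeed, at order $\ell^2$ eq.~(\ref{borel}) reduces to
\begin{equation}
\cF(u)=\frac{\Delta^2}{x^{1+u}}\left[\frac{\pi G\,(2+9u+u^2)}{4(1+2u)\sin\pi u}
-\frac{(1-2u)R}{u(1-u)(2-u)}\right],
\end{equation}
whose first pole on the positive axis lies at $u=3/2$.

\section{The complete three--loop correction in the SUSY limit}

I now set the soft terms, the higgsino mass and the electroweak $D$--terms to
zero. There are $N_f$ quark supermultiplets. Two of them form a doublet with
squared masses $x,y$, and the others are massless. In this section $\Delta\rho$
is the sum of the quark and squark contributions. The masses and the coupling are
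$\DR$ parameters, unless stated otherwise.

\subsection{The $\rho$ parameter from the K\"ahler potential}

At order $G_F\alpha_s^n$ the Higgs and electroweak gauge fields are backgrounds.
The two Higgs doublets, multiplied by their Yukawa couplings, are the columns of
a $2\times2$ mass matrix $\cM$. Supersymmetry requires their two--derivative
action, which contains the $W$ and $Z$ masses, to follow from a K\"ahler
potential $K$. This was used in Ref.~\cite{HKW} to estimate $\Delta\rho$ for
superconformal sectors. The massless fields couple to the Higgs fields only
through operators of dimension five or more, so they cause no infrared
singularity in the two--derivative terms.

In perturbation theory, the chiral ${\rm U}(2)\times{\rm U}(2)$ symmetry allows
the loop part of $K$ to depend only on the eigenvalues $x,y$ of
$\cM^\dagger\cM$:
\begin{equation}
K=H_1^\dagger H_1+H_2^\dagger H_2+\frac{N_c}{16\pi^2}\,\cK(x,y).
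\end{equation}
The mass term of $W^i$ is the K\"ahler metric along the direction
$\sigma_i\cM$. Since $K$ is SU(2) invariant, this equals
$\Pi_i=\frac14\partial_\tau^2K(e^{\tau\sigma_i}\cM)$ at $\tau=0$, with $\tau$
real. At tree level $\Pi_i=1/(2\sqrt2G_F)$, so that
$\Delta\rho=2\sqrt2G_F(\Pi_1-\Pi_3)$.

For $\sigma_3$ the eigenvalues become $xe^{2\tau}$ and $ye^{-2\tau}$. For
$\sigma_1$ their product is fixed and their sum becomes $\Sigma\cosh2\tau$, so
that $\delta x/x=-\delta y/y=2\tau^2\Sigma/\Delta$. Hence
\begin{equation}
\Delta\rho=\frac{N_cG_F}{4\sqrt2\pi^2}\Big[\frac\Sigma\Delta\cD-\cD^2\Big]\cK,
\qquad \cD=x\partial_x-y\partial_y .
\label{op}
\end{equation}

Up to three loops a diagram has at most two closed flavour lines, and one can
write
\begin{equation}
\cK=x\,\kappa(L_x)+y\,\kappa(L_y)+\cK_\times(x,y),\qquad L_x=\log(x/\mu^2).
\label{split}
\end{equation}
Here $x\kappa$ is the result for a single massive flavour, and $\cK_\times$ is a
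three--loop term which vanishes when either mass does. The operator in
eq.~(\ref{op}) annihilates $x+y$. The three--loop constant in $\kappa$ is
therefore not needed, and the three--loop logarithms follow from the
renormalisation group once the two--loop constant is known.

\subsection{One massive flavour}

The two--loop K\"ahler potential of general theories was studied in
Ref.~\cite{GN}. The $\DR$ constant matters here, so I derive it from the scalar
potential, as is done for theories without gauge fields in Ref.~\cite{martinK}.

Give the mass superfield an auxiliary component $f$. The squarks then have
squared masses $x_\pm=x\pm f$, and the ${\cal O}(f^2)$ vacuum energy is
$-f^2\partial_xx\partial_xK$. At one loop this energy is $-N_cf^2\int_pg_x^2$. At
two loops, in dimensional reduction, it is
\begin{equation}
aC_FN_c\int_k\frac1t\Big\{2(t-2x)B_{xx}
+\sum_\pm\Big[\frac{t+4x_\pm}2B_{x_\pm x_\pm}-2(t\pm f)B_{x_\pm x}\Big]
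+tB_{x_+x_-}\Big\}.
\label{V2}
\end{equation}
The four terms are the quark--gluon, squark--gluon, gluino and quartic scalar
diagrams. Their one--propagator pieces, proportional to $-4g_x$,
$2\sum g_{x_\pm}$ and $-2\sum(g_{x_\pm}-g_x)$, have cancelled. The braces vanish
at $f=0$, and their ${\cal O}(f^2)$ term is $2f^2\partial_xx\partial_xB_{xx}$.
The two--loop part of $K$ is thus $-2aC_FN_c\int_kB_{xx}/t$.

Both integrals are elementary. With $\Gamma_\epsilon=e^{\gamma_E\epsilon}
\Gamma(\epsilon)$, and with the bare mass $x(1-4C_Fa/\epsilon)$ inserted in the
one--loop term,
\begin{equation}
\kappa_{\rm bare}=\frac{\Gamma_\epsilon\,e^{-\epsilon L}}{(1-\epsilon)^2}
+C_Fa\left[\frac{2\,\Gamma_\epsilon^2\,e^{-2\epsilon L}}{(1-\epsilon)(1-2\epsilon)}
-\frac{4\,\Gamma_\epsilon\,e^{-\epsilon L}}{\epsilon(1-\epsilon)}\right].
\end{equation}
The poles, $1/\epsilon+C_Fa(2/\epsilon-2/\epsilon^2)$, do not depend on $L$ and
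are removed by the Higgs field renormalisation. This leaves
\begin{equation}
\kappa=2-L+C_Fa\,(2L^2-8L+10)+a^2\kappa_2(L).
\label{kappa}
\end{equation}

Let $b=N_f-3C_A$, and write the part of the Higgs anomalous dimension quadratic
in the Yukawa coupling $y_t$ as
$-d\log(H^\dagger H)/d\log\mu^2=N_cy_t^2h/16\pi^2$. The general $\DR$ formulae
(2.3), (2.6), (4.1) and (5.1) of Jack, Jones and North \cite{JJN} give
\begin{gather}
\frac{da}{d\log\mu^2}=ba^2,\qquad
\eta\equiv\frac{d\log x}{d\log\mu^2}=-4C_Fa+(8C_F^2+4C_Fb)a^2,\nonumber\\
h=1+4C_Fa+C_Fa^2\big[12\zeta_3(2C_F-C_A)-28C_F-8b\big].\label{h}
\end{gather}
For SU(3), the $a^2$ coefficient of $3h$ is $416/3-32N_f-16\zeta_3$, as in the
MSSM expression of Ref.~\cite{FJJ}. The $\mu$ independence of $K$ reads
\begin{equation}
\eta\,(\kappa+\kappa')-\kappa'+ba^2\partial_a\kappa=h .
\end{equation}
Eq.~(\ref{kappa}) satisfies this at orders $a^0$ and $a^1$. At order $a^2$ it
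gives
\begin{equation}
\kappa_2'=C_F^2(-8L^2+8L+28)+C_Fb\,(2L^2-12L+22)-12\zeta_3C_F(2C_F-C_A).
\label{kappa2}
\end{equation}

\subsection{Two massive flavours}

The function $\cK_\times$ is fixed by the term
$-f_1\bar f_2\,\partial_{m_1}\partial_{\bar m_2}K$ of the vacuum energy, where
$x=|m_1|^2$ and $y=|m_2|^2$. At three loops this term comes from two flavour
loops joined by two lines of the gauge multiplet, each loop being linear in its
auxiliary field. By the $R$ symmetry, the only self--energy linear in $f$ is the
gluino mass term. For real $m_1$ and $f_1$ it is
\begin{equation}
M_1(t)=a\,m_1\,(B_{xx_-}-B_{xx_+})\simeq-af_1\,\partial_{m_1}B_{xx}.
\end{equation}
The gluinos contribute $-2C_FN_c\int_k|M_1+M_2|^2/t$ to the energy. Integrating
the mixed term over the masses, with $\cK_\times(x,0)=\cK_\times(0,y)=0$, one
finds the convergent integral
\begin{equation}
\cK_\times=2C_Fa^2\int_0^\infty dt\,
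\Big(\lambda_x-\log\frac tx\Big)\Big(\lambda_y-\log\frac ty\Big).
\label{cross}
\end{equation}

\subsection{The result}

Inserting eq.~(\ref{split}) in eq.~(\ref{op}) gives the complete correction
through three loops,
\begin{equation}
\boxed{\;\Delta\rho=\frac{N_cG_F}{4\sqrt2\pi^2}\left\{x\hat\rho(L_x)+y\hat\rho(L_y)
-\frac{2xy}\Delta\int_{L_y}^{L_x}\!dL\,\hat\rho(L)
+\Big[\frac\Sigma\Delta\cD-\cD^2\Big]\cK_\times\right\}\;}
\label{full}
\end{equation}
where $\hat\rho=-\kappa'-\kappa''$ is, by eqs.~(\ref{kappa}) and (\ref{kappa2}),
\begin{align}
\hat\rho(L)=1+4C_Fa(1-L)+C_Fa^2\big[&C_F(8L^2+8L-36)-b\,(2L^2-8L+10)\nonumber\\
&+12\zeta_3(2C_F-C_A)\big].
\label{rhohat}
\end{align}
At $a=0$ the braces reduce to $F_0$, and one recovers the sum of the equal quark
and squark contributions. For $N_f=6$, $m_b=0$ and $\mu=\bar m_t$, the running top
mass,
\begin{equation}
\Delta\rho=\frac{3G_F\bar m_t^2}{4\sqrt2\pi^2}\left[1+\frac43\frac{\alpha_s}\pi
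-\Big(\frac32+\frac{\zeta_3}3\Big)\Big(\frac{\alpha_s}\pi\Big)^2\right].
\end{equation}

To pass to the pole mass $M$, I use Martin's two--loop relation in the SUSY limit
\cite{martinM}. For one massive flavour and $\mu^2=x$ it reads
\begin{align}
\frac{M^2}x=1+8C_Fa+C_Fa^2\Big[&C_F\Big(\frac{40\pi^2}3-16\pi^2\log2+24\zeta_3-28\Big)
-N_f\Big(22+\frac{4\pi^2}3\Big)+4\pi^2\nonumber\\
&+C_A\big(66-4\pi^2+8\pi^2\log2-12\zeta_3\big)\Big].
\label{pole}
\end{align}
The $\zeta_3$ terms cancel. With $a$ taken at $\mu=M$,
\begin{align}
\Delta\rho=\frac{N_cG_FM^2}{4\sqrt2\pi^2}\Big\{1-4C_Fa+C_Fa^2\Big[
&C_F\Big(24-\frac{40\pi^2}3+16\pi^2\log2\Big)+N_f\Big(12+\frac{4\pi^2}3\Big)\nonumber\\
&-4\pi^2-C_A\big(36-4\pi^2+8\pi^2\log2\big)\Big]\Big\}.
\label{OS}
\end{align}
For the top quark and $N_f=6$ this becomes
\begin{equation}
\boxed{\;\Delta\rho=\frac{3G_FM_t^2}{4\sqrt2\pi^2}\left[1-\frac43\frac{\alpha_s}\pi
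-\Big(\frac13+\frac{4\pi^2}{27}+\frac{2\pi^2}9\log2\Big)
\Big(\frac{\alpha_s}\pi\Big)^2\right]\;}
\end{equation}
The ${\cal O}(\alpha_s)$ term falls within the scope of Ref.~\cite{twoloop}. The
new three--loop coefficient is $-3.32$.

The $N_f$ term of eq.~(\ref{OS}) can be checked without using eq.~(\ref{h}) or
eq.~(\ref{pole}), by the method of section 3. One massless flavour multiplies all
propagators of the gauge multiplet by $Z=1+a[\log(t/\mu^2)-2]$. The gluino and
quartic diagrams add $-2-2t\omega$ and $t\omega$ to the bracket of
eq.~(\ref{dm}), which becomes $4x\omega=2(\beta_x-1)$. With the two--loop $K$
found after eq.~(\ref{V2}), and $x=M^2$, the relative correction to $\Delta\rho$
is
\begin{equation}
\frac{2C_Fa}x\int_0^\infty dt\,Z(t)\big[x^2\partial_x^2B_{xx}-\beta_x+1\big].
\end{equation}
For $Z=(t/x)^{-u}$ this equals
\begin{equation}
4C_Fa\Big[\frac{\pi G}{\sin\pi u}-\frac R{u(1-u)}\Big]
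=-4C_Fa\Big[1+\Big(1+\frac{\pi^2}3\Big)u+\dots\Big].
\end{equation}
One recovers $-4C_Fa$ at two loops, and $C_Fa^2(12+4\pi^2/3)$ per massless
flavour at three loops, in agreement with eq.~(\ref{OS}).

\section{Summary}

The strong corrections to the superpartner contribution to the $\rho$ parameter
have been taken past two loops. For any squark masses and mixing angles, the
gluonic terms with the highest power of $n_f$ are given at every order by
eq.~(\ref{borel}) and at three loops by eq.~(\ref{F2}). For both large and small
splitting, they place the BLM scale of the two--loop correction close to the
heavier squark mass. In the supersymmetric limit, the three--loop correction is
given in full, for any masses of the doublet, by
eqs.~(\ref{cross})--(\ref{rhohat}).

For softly broken supersymmetry the three--loop result is not complete: only the
diagrams with a matter loop in the gluon line have been obtained here. A
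calculation of the remaining ones will have to reproduce eq.~(\ref{full}) when
the soft terms are switched off.

\end{document}
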